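\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}{Problem}

\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\rep}{rep}

\title[A short proof for ultimately periodic sets]
{A short proof of decidability for ultimately periodic sets in
non-standard numeration systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
    Take a linear numeration system $U$, such as the Fibonacci system,
    and a finite automaton accepting the greedy representations of a
    set $X$ of integers. Bell, Charlier, Fraenkel and Rigo proved,
    under some hypotheses on $U$, that one can decide whether $X$ is
    ultimately periodic. We give a short self-contained proof of their
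    theorem. One cycle of the automaton and a computation of greatest
    common divisors produce an integer which is a period of $X$ if $X$
    has any period at all. We also prove their characterization of the
    admissible recurrences without $p$-adic analysis, and we recover
    their result on abstract numeration systems.
\end{abstract}

\maketitle

\section{Introduction}

\begin{definition}
    A {\em positional numeration system} is a strictly increasing
    sequence of integers $U=(U_i)_{i\ge 0}$ with $U_0=1$ and with
    bounded quotients $U_{i+1}/U_i$. The {\em value} of a word
    $w=w_\ell\cdots w_0$ of nonnegative digits is
    $\val_U(w)=\sum_i w_iU_i$. Each $n\in\mathbb{N}$ is the value of
    exactly one word without leading zero such that
    $\val_U(w_j\cdots w_0)<U_{j+1}$ for all $j\le\ell$. This word is
    the {\em greedy representation} $\rep_U(n)$. We call
    $X\subseteq\mathbb{N}$ {\em $U$-recognizable} when some
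    deterministic finite automaton (DFA), reading from left to right,
    accepts $\rep_U(X)$.
\end{definition}

\begin{definition}
    The system $U$ is {\em linear} if there are integers
    $a_1,\ldots,a_k$ such that
    \begin{equation}\label{eq:rec}
        U_{i+k}=a_1U_{i+k-1}+\cdots+a_kU_i\quad\text{for all }i\ge 0.
    \end{equation}
    (We shall not need the usual requirement $a_k\neq 0$.) We write
    $N_U(m)$ for the number of residue classes modulo $m$ that contain
    $U_i$ for infinitely many $i$.
\end{definition}

\begin{example}
    The Fibonacci system $F=(1,2,3,5,8,13,\ldots)$ is linear, with
    $k=2$ and $a_1=a_2=1$. From $12=8+3+1$ we get $\rep_F(12)=10101$.
\end{example}

An integer $m\ge 1$ is a {\em period} of $X\subseteq\mathbb{N}$ if
$n\in X\Leftrightarrow n+m\in X$ for all large enough $n$. A set that
has a period is {\em ultimately periodic}. This paper is about the
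following question.

\begin{problem}\label{pb}
    We are given a linear numeration system $U$, by its recurrence and
    initial values, together with DFAs accepting $\rep_U(\mathbb{N})$
    and $\rep_U(X)$. Can one decide whether $X$ is ultimately
    periodic?
\end{problem}

For integer bases, a positive answer is due to J.~Honkala \cite{Hon}.
Other proofs go through logic or through automata for addition
\cite{Much,ARS}, but such automata do not exist in every linear system.
J.~Bell, E.~Charlier, A.~S.~Fraenkel and M.~Rigo obtained the following
result, which makes no assumption on addition
\cite[Theorem~22]{BCFR}.
\smallskip

\noindent
{\bf Theorem.} Problem~\ref{pb} is decidable for the linear numeration
systems $U$ in which $\mathbb{N}$ is recognizable,
$U_{i+1}-U_i\to+\infty$ as $i\to+\infty$, and $N_U(m)\to+\infty$ as
$m\to+\infty$.
\smallskip

Their proof follows Honkala's scheme. The unknown period is factored
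according to the primes dividing $a_k$. The factors are bounded by
means of two different lower bounds on the number of states, and of a
comparison between $N_U(m)$ and the period of $U$ modulo $m$. A third
lower bound controls the preperiod, and all the sets within these
bounds are then compared with $X$. E.~Charlier, A.~Massuir, M.~Rigo and
E.~Rowland \cite{CMRR} carried this scheme to further systems, with
ultimately non-decreasing gaps, working prime by prime with $p$-adic
tools. Problem~\ref{pb} is in fact decidable in general, since
F.~Durand \cite{Dur1,Dur2} and I.~Mitrofanov \cite{Mit} solved the HD0L
ultimate periodicity problem. Those proofs are much longer: they reduce
the question to primitive substitutions, which are then studied through
return words or Rauzy schemes. We do not reprove that more general
result.
\smallskip

Our purpose is to give a short proof of the theorem above. On the input
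$1000\cdots$ the automaton of $X$ ends up in a cycle, say of length
$T$. The key observation is that, if $X$ is ultimately periodic, then
$U_{i+T}-U_i$ {\em is itself a period of $X$} for all large $i$. So the
largest integer dividing all but finitely many of these differences is
a period too. This integer exists because $N_U(m)\to+\infty$, it is
found with Euclid's algorithm, and it is the only one to be tested. We
need no lower bound on the number of states, no factorization of the
period and no estimate of the preperiod.
\smallskip

Several ingredients have earlier sources. The words $10^n\rep_U(t)$ are
used in \cite[Proposition~13]{BCFR} to tell states apart; here we pump
them instead. Cycles labeled by zeroes are central to the algorithm for
integer bases in \cite{BMMR}. The procedures of \cite{Dur2,Mit} also
end by testing a single candidate period, and our test,
Lemma~\ref{lem:test}, is standard. Integers dividing almost all terms
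of a linear recurrence sequence were studied by M.~Ward \cite{Ward}
under the name of null divisors.
\smallskip

The whole proof is in Section~\ref{sec:lin}. The remaining sections are
complements devoted to the two other theorems of \cite{BCFR}. In
Section~\ref{sec:res} we obtain the characterization of the condition
$N_U(m)\to+\infty$ from B\'ezout's identity. In Section~\ref{sec:abs}
we apply our argument to abstract numeration systems.

\section{A Decision Procedure for Linear Numeration Systems}
\label{sec:lin}

Sums and positive differences of periods of a set are again periods.
Hence the periods of an ultimately periodic set $X$ are exactly the
positive multiples of the least one, denoted by $p_X$. We consider
systems such that
\begin{equation}\label{eq:gap}
    \lim_{i\to+\infty}(U_{i+1}-U_i)=+\infty.
\end{equation}

\begin{lemma}\label{lem:pump}
    Let $U$ be a positional numeration system satisfying
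    \eqref{eq:gap}. In a complete DFA accepting $\rep_U(X)$, let $T$
    be the length of the cycle eventually followed when reading
    $1000\cdots$. If $X$ is ultimately periodic, then $U_{i+T}-U_i$ is
    a period of $X$ for all large enough $i$.
\end{lemma}

\begin{proof}
    Fix $t\ge 0$. For large $i$ we have $t<U_i$ and, by
    \eqref{eq:gap}, $U_i+t<U_{i+1}$, so that
    $$\rep_U(U_i+t)=10^{i-|\rep_U(t)|}\rep_U(t).$$
    Replacing a large $i$ with $i+T$ only adds one turn around the
    cycle. Thus
    \begin{equation}\label{eq:shift}
        U_i+t\in X\Leftrightarrow U_{i+T}+t\in X
        \quad\text{for all large enough }i.
    \end{equation}
    Now take $i$ so large that this equivalence holds for
    $t=0,\ldots,p_X-1$ and that membership in $X$ is $p_X$-periodic
    from $U_i$ on. Both sides then depend only on $t\bmod p_X$, so the
    equivalence holds for every $t\ge 0$. This says that
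    $U_{i+T}-U_i$ is a period of $X$.
\end{proof}

We do not know how large $i$ has to be. The next lemma lets us do
without this information.

\begin{lemma}\label{lem:gcd}
    Let $(V_i)_{i\ge 0}$ be a sequence of integers which satisfies the
    recurrence \eqref{eq:rec} and is not ultimately zero. Set
    $$g_n=\gcd(V_n,\ldots,V_{n+k-1}).$$
    Then $g_n=\gcd\{V_i\mid i\ge n\}$, so $g_n$ divides $g_{n+1}$. If
    $g_n=g_{n+k}$, then $g_j=g_n$ for all $j\ge n$.
\end{lemma}

\begin{proof}
    By \eqref{eq:rec}, a common divisor of $k$ consecutive terms
    divides all later terms. This is the first claim. For the second,
    replacing $V_i$ with $V_{n+i}/g_n$, we may assume that $n=0$ and
    $g_0=g_k=1$. It is then enough to show that a prime $q$ dividing
    some $g_j$ also divides $g_k$. Modulo such a prime, the series
    $\sum_iV_ix^i$ is a polynomial $W\in\mathbb{F}_q[x]$. By
    \eqref{eq:rec}, the product
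    $$(1-a_1x-\cdots-a_kx^k)\,W$$
    has degree less than $k$. The first factor is nonzero in
    $\mathbb{F}_q[x]$, so $\deg W<k$. Hence $q$ divides $V_i$ for all
    $i\ge k$, that is, $q$ divides $g_k$.
\end{proof}

It remains to recall how a given period is tested.

\begin{lemma}\label{lem:test}
    From the data of Problem~\ref{pb} and an integer $m\ge 1$, one can
    decide whether $m$ is a period of $X$.
\end{lemma}

\begin{proof}
    A DFA reading a word $w$ can store the residues of $\val_U(w0^j)$
    modulo $m$ for $0\le j<k$. Indeed, it updates them on a digit $c$
    by the formulas
    $$\val_U(wc0^j)=\val_U(w0^{j+1})+c\,U_j,\qquad
      \val_U(w0^k)=\sum_{s=1}^k a_s\val_U(w0^{k-s}).$$
    So we can build a DFA for each language
    $R_r=\rep_U(r+m\mathbb{N})$, $0\le r<m$, by taking a product with
    the DFA for $\rep_U(\mathbb{N})$. Now $m$ is a period of $X$ if
    and only if, for each $r$, one of the languages
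    $R_r\cap\rep_U(X)$ and $R_r\setminus\rep_U(X)$ is finite.
    Finiteness of a regular language is decidable.
\end{proof}

\begin{theorem}\label{the:main}
    Let $U$ be a linear numeration system satisfying \eqref{eq:gap},
    in which $\mathbb{N}$ is recognizable and
    $\lim_{m\to+\infty}N_U(m)=+\infty$. One can decide, uniformly in
    the data of Problem~\ref{pb}, whether a $U$-recognizable set $X$
    is ultimately periodic.
\end{theorem}

\begin{proof}
    Read $T$ off the automaton of $X$ as in Lemma~\ref{lem:pump}. The
    positive integers $V_i=U_{i+T}-U_i$ satisfy \eqref{eq:rec}; let
    $g_n$ be as in Lemma~\ref{lem:gcd}. Since
    $U_{i+T}\equiv U_i\pmod{g_n}$ for $i\ge n$, we have
    $N_U(g_n)\le T$ for all $n$. By the assumption on $N_U$, the
    non-decreasing sequence $(g_n)_{n\ge 0}$ is bounded, so it is
    ultimately equal to some integer $M$. To find $M$, compute
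    $g_0,g_k,g_{2k},\ldots$ until two consecutive values agree. By
    Lemma~\ref{lem:gcd}, this common value is $M$.

    If $X$ is ultimately periodic, then by Lemma~\ref{lem:pump}, $p_X$
    divides $V_i$ for all large $i$, and so it divides $M$. Therefore
    $X$ is ultimately periodic if and only if $M$ is a period of $X$,
    which is decidable by Lemma~\ref{lem:test}.
\end{proof}

\begin{example}
    Take the Fibonacci system. If $T=3$, then $V=(4,6,10,16,\ldots)$
    and $g_0=g_2=2$. However large the automaton is, only the period
    $2$ has to be tested. If $T=1$, then $V=(1,1,2,3,\ldots)$ and
    $M=1$. This is the case for the minimal automaton of the
    representations ending with $1$. The corresponding set is neither
    finite nor cofinite, so it is not ultimately periodic.
\end{example}

\begin{remark}
    The assumption on $N_U$ serves only to make the computation of $M$
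    stop. In an integer base $b\ge 2$ we have $g_n=b^n(b^T-1)$, so
    these systems are not covered, just as in \cite{BCFR}.
\end{remark}

\section{Linear Recurrence Sequences modulo Prime Powers}
\label{sec:res}

In this section, $U$ is any nonzero sequence of integers satisfying
\eqref{eq:rec}, with $k$ minimal. Setting
$P(x)=1-a_1x-\cdots-a_kx^k$, we have
$$\mathsf{U}(x):=\sum_{i\ge 0}U_ix^i=\frac{Q(x)}{P(x)},$$
where $Q\in\mathbb{Z}[x]$ is coprime to $P$ by minimality. Fix a prime
$p$. Let us call a series in $\mathbb{Z}[[x]]$ {\em $p$-null} if, for
every $v\ge 1$, it is congruent to a polynomial modulo $p^v$. These
series form a ring containing $\mathbb{Z}[x]$. Moreover, if $cG$ is
$p$-null for some $G\in\mathbb{Z}[[x]]$ and some integer $c\neq 0$,
then $G$ is $p$-null.

The next statement is \cite[Theorem~30]{BCFR}, proved there by studying
poles in $\mathbb{C}_p$. We use B\'ezout's identity instead, as in the
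classical proof of Fatou's lemma on rational series with integer
coefficients.

\begin{theorem}\label{the:res}
    The non-decreasing sequence $(N_U(p^v))_{v\ge 1}$ is bounded if
    and only if $P=AB$ with $A,B\in\mathbb{Z}[x]$ such that
    \begin{enumerate}
      \item[(i)] $B\equiv 1\pmod p$;
      \item[(ii)] $A$ divides $1-x^T$ for some $T\ge 1$, i.e., its
        roots are simple and are roots of unity.
    \end{enumerate}
\end{theorem}

\begin{proof}
    If $N_U(m)\le N$, then at most $N^k$ tuples
    $(U_i,\ldots,U_{i+k-1})\bmod m$ occur for large $i$, and each of
    them determines the next one. Hence, with $T=(N^k)!$,
    \begin{equation}\label{eq:per}
        U_{i+T}\equiv U_i\pmod m\quad\text{for all large enough }i.
    \end{equation}
    Conversely, \eqref{eq:per} implies $N_U(m)\le T$, whatever $T$ is.
    So $N_U(p^v)$ is bounded if and only if $G=(1-x^T)\mathsf{U}$ is
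    $p$-null for some $T\ge 1$.

    Assume that $P=AB$ as in the statement. Then $A(0)=B(0)=\pm 1$, so
    $(1-x^T)/A\in\mathbb{Z}[x]$ and $1/B\in\mathbb{Z}[[x]]$. By (i),
    $1/B\equiv\sum_{j<v}(1-B)^j\pmod{p^v}$ for all $v$. Thus $1/B$ is
    $p$-null, and so is its multiple $G$.

    Assume now that $G$ is $p$-null. Let $A=\gcd(P,1-x^T)$ and
    $B=P/A$. By Gauss's lemma we can take $A,B\in\mathbb{Z}[x]$ with
    $A(0)=B(0)=1$. Then $G=R/B$, where
    $R=Q\,(1-x^T)/A\in\mathbb{Z}[x]$ is coprime to $B$. Write
    $CR+DB=c$ with $C,D\in\mathbb{Z}[x]$ and $c$ a nonzero integer.
    The series $c/B=CG+D$ is $p$-null, hence so is $1/B$. In
    particular $B$ is invertible in $\mathbb{F}_p[x]$, which forces
    $B\equiv B(0)=1\pmod p$.
\end{proof}

\begin{remark}
    For a linear numeration system, the condition $N_U(m)\to+\infty$
    fails exactly when the above factorization exists for some prime
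    $p$ (compare \cite[Lemma~21]{BCFR}). Indeed, suppose that
    $N_U(m)\le N$ for infinitely many $m$. By \eqref{eq:per}, the
    numbers $g_n$ attached to $V_i=U_{i+T}-U_i$, with $T=(N^k)!$, are
    unbounded. The degree argument in Lemma~\ref{lem:gcd} shows that
    their prime factors all divide $g_k$. So there is a prime $p$ each
    power of which divides some $g_n$, and then $N_U(p^v)\le T$ for
    all $v$. The converse is immediate.
\end{remark}

\section{A Decision Procedure for Abstract Numeration Systems}
\label{sec:abs}

Let $L$ be an infinite regular language over an ordered alphabet
$(\Sigma,<)$. We order words {\em genealogically}, that is, first by
length and then lexicographically. In the {\em abstract numeration
system} $S=(L,\Sigma,<)$ of \cite{LR}, the integer $n\ge 0$ is
represented by the $(n+1)$st word of $L$, written $\rep_S(n)$. Let
$\mathcal{M}$ be the minimal automaton of $L$, with its sink removed if
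it has one. Let $\mathbf{u}_i(q)$ count the words of length $i$
accepted from its state $q$, and let $\mathbf{v}_i$ count the words of
length at most $i$ in $L$. By the Cayley--Hamilton theorem,
$\mathbf{v}=(\mathbf{v}_i)_{i\ge 0}$ satisfies a recurrence
\eqref{eq:rec} with characteristic polynomial $(x-1)\chi(x)$, where
$\chi$ is that of the adjacency matrix of $\mathcal{M}$.

The following result is \cite[Theorem~42]{BCFR}, without the assumption
made there that $L$ has words of every length.

\begin{theorem}\label{the:abs}
    Assume that $\lim_{i\to+\infty}\mathbf{u}_i(q)=+\infty$ for every
    state $q$ of $\mathcal{M}$ and that
    $\lim_{m\to+\infty}N_{\mathbf{v}}(m)=+\infty$. Given a complete
    DFA $\mathcal{A}$ accepting $\rep_S(X)$, one can decide whether
    $X$ is ultimately periodic.
\end{theorem}

\begin{proof}
    The sequence $\mathbf{v}$ is ultimately strictly increasing. So
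    the arguments of Section~\ref{sec:lin} apply with $\mathbf{v}$ in
    place of $U$, provided that we can compute an integer $T\ge 1$
    satisfying \eqref{eq:shift} for each $t$, and build automata for
    the languages $\rep_S(r+m\mathbb{N})$.

    Start from the initial state of $\mathcal{M}$ and always follow
    the transition with the least label. The word $z_n$ read after $n$
    steps is the least word of length $n$ that can be read in
    $\mathcal{M}$. The pair of states reached by $z_n$ in
    $\mathcal{M}$ and $\mathcal{A}$ determines the pair reached by
    $z_{n+1}$. So these pairs end up in a cycle, whose length $T$ can
    be computed. Fix $t\ge 0$ and choose $J$ such that
    $\mathbf{u}_J(q)>t$ for all $q$. For $i\ge J$, the integer
    $\mathbf{v}_i+t$ is represented by the $(t+1)$st word of length
    $i+1$ in $L$. Hence
    $$\rep_S(\mathbf{v}_i+t)=z_{i+1-J}\,y,$$
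    where $y$ is the $(t+1)$st word of length $J$ accepted from the
    state of $\mathcal{M}$ reached by $z_{i+1-J}$. Replacing a large
    $i$ with $i+T$ changes neither $y$ nor the state of $\mathcal{A}$
    from which $y$ is read. This proves \eqref{eq:shift} for
    $\mathbf{v}$.

    Arithmetic progressions are $S$-recognizable
    \cite[Theorem~4]{LR}; let us recall a construction. For a word
    $w$, let $c_q(w)$ count the genealogically smaller words that lead
    to the state $q$ of $\mathcal{M}$. If $w\in L$, then $w$
    represents the sum of the $c_q(w)$ over the final states $q$. For
    a letter $a$, the words smaller than $wa$ are the empty word, the
    words $w'b$ with $w'$ smaller than $w$ and $b\in\Sigma$, and the
    words $wb$ with $b<a$. Therefore the state of $\mathcal{M}$
    reached by $w$ and the residues $c_q(w)\bmod m$ can together be
    updated letter by letter. This gives the required automata.
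\end{proof}

\end{document}
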